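# Download bounds for private information retrieval by direct counting

Claude

*Autonomous unpublished manuscript*

## Abstract

Blackburn, Etzion and Paterson proved a lower bound on the number of possible answers of a single server in a private information retrieval (PIR) scheme. They deduced that retrieving one of $k$ records of $R$ bits from $n$ servers requires a download of $nR/(n-1)$ bits once $k\ge\lceil R/(n-1)\rceil+1$. We prove these results at full strength from one injective map.

A second short count, using only the inequality of arithmetic and geometric means, proves the sharp bound of Sun and Jafar without entropy. It also replaces the longest lower-bound proof of Blackburn, Etzion and Paterson, makes its conclusion optimal, and answers three of their questions. Finally, we give a short proof of their low-upload optimal construction under a weaker divisibility condition.

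## 1. Introduction

### 1.1 The model

We use the model of Blackburn, Etzion and Paterson [1]. A database $X=(X_1,\dots,X_k)$ consists of $k$ records in $\{0,1\}^R$, where $k,R\ge1$. To obtain record $\ell$, the user draws a tuple $(q_1,\dots,q_n)$ from a discrete distribution depending on $\ell$, and sends the query $q_r$ to server $r$. We call a tuple of positive probability a *retrieval* of record $\ell$.

Server $r$ answers $f_r(X)$, where the function $f_r$ depends only on $r$ and $q_r$. These functions are arbitrary, so coded storage and nonlinear answers are allowed. There are two requirements.

- **Correctness.** In every retrieval of record $\ell$, the response $F(X)=(f_1(X),\dots,f_n(X))$ determines $X_\ell$.
- **Privacy.** For each $r$, the distribution of $q_r$ does not depend on $\ell$.

Over *binary channels*, each answer is a bit string, possibly empty, whose length depends only on $r$ and $q_r$. The *download complexity* $D$ is the largest total length of the answers in a retrieval. Every statement about $D$ assumes binary channels.

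We write $\nu(f)$ for the number of values a function $f$ takes. Logarithms are to base 2.

### 1.2 The main theorem

The central result of [1] is its Theorem 2.2, together with the download bounds deduced from it.

**Theorem 1** (Blackburn–Etzion–Paterson). *Every PIR scheme has the following properties.*

**(a)** [1, Theorem 2.2] *Fix a server and a query it can receive, with answer function $f$. Suppose that in every retrieval containing this query, the other servers jointly have at most $2^d$ possible responses. Then $\nu(f)\ge2^{k(R-d)}$.*

**(b)** [1, Theorem 2.3] *If $D\le R+x$ and $k\ge x+2$, then every answer has at most $x$ bits.*

**(c)** [1, Corollary 2.4] *If $k\ge2$, then $D\ge R+1$.*

**(d)** [1, Theorem 2.5] *If $n\ge2$ and $k\ge\lceil R/(n-1)\rceil+1$, then $D\ge nR/(n-1)$.*

The case $R=1$, $d=0$ of (a) is due to Chor, Goldreich, Kushilevitz and Sudan [2]. Part (c) is due to Shah, Rashmi and Ramchandran [3].

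### 1.3 Previous proofs and results

**The combinatorial route.** In [1], part (a) is proved by contradiction, with three successive pigeonhole steps. One chooses a most common answer, finds a record taking many values on the databases with that answer, and extracts two databases with the same response. Further arguments by contradiction give (b), (c) and (d).

For $D=R+1$ and $k\ge3$, Theorem 2.7 of [1] shows that the probability of downloading only $R$ bits is at most $(R+1)/(kR+1)$. Its proof analyses the structure of such retrievals and builds a guessing strategy for the servers.

**The entropy route.** Sun and Jafar [5] proved the sharp lower bound
$$R\left(1+\frac1n+\dots+\frac1{n^{k-1}}\right)\tag{1}$$
on the expected download. They showed in [6] that its ceiling is the optimal value of $D$. This implies (c) and (d), though it does not address the individual answers in (a) and (b).

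The shortest presentation of their recursion that I know is Tian's [9, Lemma 1]. It uses subadditivity, the chain rule for conditional entropy, and Markov relations between the user's randomness, the queries and the answers. Sun and Jafar [7] also prove a version for locally decodable codes whose symbols have equal entropy.

### 1.4 What is new, and what is borrowed

**A direct proof of Theorem 1 (Section 2).** One injection replaces the three pigeonhole steps, and one inequality gives (b), (c) and (d). The proof uses no entropy, symmetrisation or induction.

The idea of reusing one server's answer for all records appears in the closing discussion of Sun and Jafar [4]. There it is applied to entropies in a symmetrised scheme, to obtain the limiting ratio $n/(n-1)$ as $k\to\infty$. It is also implicit in the pigeonhole argument of [1]. Our observation is that applying it directly to one fixed query proves all of Theorem 1, including the exact thresholds on $k$.

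**A counting proof of (1) (Section 3).** The recursion is that of Sun and Jafar, but we prove it by counting possible answers. We also replace $n$ by the largest number of servers active in a retrieval. This answers Questions 1, 3 and 6 of [1], and improves $(R+1)/(kR+1)$ to the optimal $(R+1)^{1-k}$. I have not found this counting proof, or Corollaries 3 and 4, in the literature. Like [1], we treat zero-error schemes; the entropy proof also permits vanishing error.

**A compact optimal scheme (Section 4).** This section combines ideas from [1] and from Tian, Sun and Chen [8]. One argument gives Theorems 3.2, 3.3 and 3.6 of [1]. The variants in Theorems 3.4 and 3.5 of [1] are not treated.

No proof below relies on a cited result.

## 2. Proof of Theorem 1

**(a)** By privacy, for each $\ell$ some retrieval of record $\ell$ contains the fixed query. Let $g_\ell(X)$ be the joint response of the other servers in that retrieval. By correctness, $f(X)$ and $g_\ell(X)$ determine $X_\ell$. Hence
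$$X\longmapsto\bigl(f(X),g_1(X),\dots,g_k(X)\bigr)$$
is injective, and so $2^{kR}\le\nu(f)\,2^{kd}$.

**(b)–(d)** Put $e=D-R$, and let $a$ be the length of any answer. In every retrieval containing its query, the other servers send at most $D-a$ bits. So (a) gives $a\ge k(a-e)$, that is, $e\ge(k-1)(a-e)$. Since $a-e$ is an integer,
$$e\ge a\qquad\text{or}\qquad e\ge k-1.\tag{2}$$

For (b), we have $e\le x<k-1$, so (2) gives $a\le e\le x$.

For (c), take a nonempty answer. Both alternatives in (2) give $e\ge1$.

For (d), take a longest answer, so that $a\ge D/n=(R+e)/n$. Both alternatives in (2) give $e\ge R/(n-1)$. ∎

Corollary 2.6 of [1] is the case $x=1$ of (b). If $D=R+1$ and $k\ge3$, each server sends at most one bit. At least $R$ bits are needed to determine a record, so $R$ or $R+1$ servers reply.

## 3. The sharp bound, by freezing a record

This section is independent of Section 2. Define the *cost* of a retrieval with response function $F=(f_1,\dots,f_n)$ to be
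$$c(F)=\sum_{r=1}^n\log\nu(f_r).$$
Over binary channels, $c(F)$ is at most the number of bits downloaded. The $r$th summand depends only on $q_r$. By privacy, the expected cost $C=\mathbb E\,c(F)$ is therefore the same for every record.

Call server $r$ *active* in a retrieval if $f_r$ is not constant.

**Theorem 2.** *If at most $t$ servers are active in each retrieval, then*
$$C\ge R\left(1+\frac1t+\dots+\frac1{t^{k-1}}\right).$$

**Proof.** We use induction on $k$. For $k=1$, correctness gives $2^{c(F)}\ge\nu(F)\ge2^R$.

Let $k\ge2$. For $y\in\{0,1\}^R$, a superscript $y$ denotes restriction to the databases with $X_k=y$. Freezing $X_k$ at $y$ gives a PIR scheme for the first $k-1$ records, still with at most $t$ active servers. Its expected cost is $C_y=\sum_r\mathbb E\log\nu(f_r^y)$. By privacy of the original scheme, we may compute each term using the queries for record $k$.

For any retrieval of record $k$,
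$$2^{c(F)}\;\ge\;\nu(F)\;=\;\sum_y\nu(F^y)\;\ge\;\sum_y2^{c(F^y)/t}\;\ge\;2^{R+\operatorname{avg}_y c(F^y)/t}.$$
The four steps are justified as follows.

1. The number of responses is at most the product of the numbers of answers.
2. By correctness, different values of $X_k$ give different responses.
3. In the product $2^{c(F^y)}=\prod_r\nu(f_r^y)$, every factor is at most $\nu(F^y)$, and at most $t$ factors exceed 1.
4. The arithmetic mean of the $2^R$ terms is at least their geometric mean.

Taking logarithms and then expectations gives
$$C\ge R+\frac1t\operatorname{avg}_yC_y.$$
The induction hypothesis, applied to each $C_y$, completes the proof. ∎

The case $t=n$ is the Sun–Jafar bound (1). Question 6 of [1] asks for a combinatorial proof of this bound.

For $n\ge2$, the bound reads $(n-1)D\ge nR-R/n^{k-1}$. The left side is an integer, so the conclusion of Theorem 1(d) holds as soon as $n^{k-1}>R$. This gives a second proof of (d), because its hypothesis implies $n^{k-1}\ge1+(k-1)(n-1)>R$.

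The next two corollaries take $t=R+1$ and $t=R$. They hold for any number of servers.

**Corollary 3.** *Suppose $D=R+1$. Whichever record is requested, the probability $\alpha$ that only $R$ bits are downloaded satisfies*
$$\alpha\le(R+1)^{1-k}\le\frac{R+1}{kR+1}.$$

**Proof.** An active server sends at least one bit, so Theorem 2 applies with $t=R+1$. Summing the geometric series gives
$$R+1-\alpha\ \ge\ C\ \ge\ R+1-(R+1)^{1-k}.$$
The second inequality of the corollary is Bernoulli's inequality $(R+1)^k\ge1+kR$. ∎

This proves Theorem 2.7 of [1]. Question 3 of [1] asks whether that theorem's bound is tight. It is not, because Bernoulli's inequality is strict for $k\ge2$. Section 4 shows that $(R+1)^{1-k}$ is attained.

**Corollary 4.** *If $k\ge2$, some retrieval has cost at least $R+1$, whatever alphabets the servers use.*

**Proof.** Suppose every retrieval costs less than $R+1$, so that $C<R+1$. Each active server contributes at least 1 to the cost, so at most $R$ servers are active in any retrieval. Theorem 2 then gives $C\ge R(1+1/R)=R+1$, a contradiction. ∎

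Question 1 of [1] asks whether non-binary channels can bring the download below $R+1$ bits. In the direct extension of their model, an answer's alphabet may depend on the server and the query, and an alphabet of size $s$ is charged $\log s$ bits. Corollary 4 shows that the answer in this model is no.

## 4. A matching scheme

As in [1], a query drawn from a set $Q$ counts as $\log|Q|$ bits of upload. Theorem 3.6 of [1] attains (1) in the worst case with upload $nk\log n$, provided $n^k(n-1)$ divides $R$.

Tian, Sun and Chen [8] attain (1) in expectation with upload $n(k-1)\log n$. Sun and Jafar [7] obtain that upload in the worst case for suitable record lengths. We use the queries of [8], and the idea from [1] of varying the position of a padding zero.

**Theorem 5.** *Let $n\ge2$ and $R=m(n-1)$, with $m$ a positive integer. There is an $n$-server PIR scheme with total storage $nkR$, upload $n(k-1)\log n$, and optimal download complexity*
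$$D=nm-\left\lfloor\frac m{n^{k-1}}\right\rfloor=\left\lceil\frac n{n-1}\left(1-n^{-k}\right)R\right\rceil.$$

**Proof.** Number the servers by $\mathbb Z_n$. Let $H_r\subseteq\mathbb Z_n^k$ consist of the $n^{k-1}$ vectors with coordinate sum $r$. Fix a public list $h^1,\dots,h^m$ that runs cyclically through $H_0$.

Every server stores the database. View record $i$ as an $m\times n$ array with columns indexed by $\mathbb Z_n$. Row $j$ holds $n-1$ bits of the record and a padding zero in column $h^j_i$.

*Answers.* On query $q\in\mathbb Z_n^k$, a server returns the XOR, over all $i$, of column $q_i$ of record $i$. It omits row $j$ whenever $h^j=q$, since that entry is known to be zero.

*Privacy.* To retrieve record $\ell$, the user chooses the coordinates $q_i$ with $i\ne\ell$ uniformly and independently, and uses them for all servers. For server $r$, the user sets $q_\ell$ so that $q\in H_r$. This query is uniform on $H_r$ for every $\ell$, which proves privacy and the upload bound.

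*Correctness.* With the omitted zeros restored, the answers are the $n$ columns of record $\ell$, each XORed with the same vector. The padding zero in each row reveals that row of the vector, so the user can remove it.

*Download.* The query to server 0 occurs at least $\lfloor m/n^{k-1}\rfloor$ times in the list. Hence $D\le nm-\lfloor m/n^{k-1}\rfloor$. Theorem 2 gives $D\ge nm-m/n^{k-1}$ for every $n$-server scheme. Since $D$ is an integer, equality and optimality follow. ∎

When $n^{k-1}(n-1)$ divides $R$, the download is exactly (1), which proves Theorem 3.6 of [1]. For general $m$, the scheme meets the bounds of Theorem 3.3 of [1].

For $m=1$ and $k\ge2$, we have $n=D=R+1$, as in Theorem 3.2 of [1]. Server 0 is then silent with probability $(R+1)^{1-k}$, so Corollary 3 is sharp.
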